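\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\n}{\noindent}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{teor}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Curvature criteria for sharp $L^p$-entropy inequalities on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2015, Ceccon and Montenegro proved that on a closed Riemannian manifold $(M,g)$ of dimension $n$ the inequality
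\[
\int_M |u|^p\log |u|^p\,dv_g\le \frac np\log\Big(\cA_0(p)\int_M|\nabla_g u|^p\,dv_g+\cB\Big),\qquad \|u\|_{L^p(M)}=1,
\]
holds with the Euclidean constant $\cA_0(p)$ and some $\cB$ when $1<p\le2$ and $p<n$. They conjectured that it may fail for $p>2$. We show that the first best constant is the Euclidean one for all $p>1$ and $n\ge2$, and we characterize the manifolds on which the inequality holds for every $p\le 6$. For $2<p\le4$ the condition is that the scalar curvature $R_g$ be nonpositive. For $4<p\le6$ one needs in addition $Q_p\le C|R_g|^{(p-4)/(p-2)}$, where $Q_p$ is an explicit curvature invariant. For $p>6$ we settle the question except in a borderline case. The set of admissible exponents need not be an interval. The proofs rest on a two-sided expansion of an entropy functional at small scales, obtained by mass transport.
\end{abstract}

\section{Introduction}

Since the work of Gross \cite{Gr}, logarithmic Sobolev inequalities have linked diffusion, probability and geometry. Their sharp forms are sensitive to curvature, a fact that Perelman \cite{Pe} exploited in the study of the Ricci flow. This paper determines how curvature affects the sharp $L^p$ version on a closed manifold.

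Throughout, $n\ge2$, $1<p<\infty$ and $q=p/(p-1)$. On $\R^n$ we write $r=|y|$ and consider the probability measure
\[
d\gamma=Z^{-1}e^{-r^q/q}\,dy,\qquad Z=\pi^{n/2}q^{n/q}\,\frac{\Gamma(n/q+1)}{\Gamma(n/2+1)} .
\]
We set $\av f=\int f\,d\gamma$ and $m_k=\av{r^k}$. The Euclidean $L^p$-entropy inequality reads
\[
\int_{\R^n}|u|^p\log|u|^p\,dy\le\frac np\log\Big(\cA_0(p)\int_{\R^n}|\nabla u|^p\,dy\Big),\qquad \cA_0(p)=\frac{p^p\,e^{1-p}}{n\,Z^{p/n}},
\]
for $\|u\|_{L^p(\R^n)}=1$, with equality when $|u|^p\,dy=d\gamma$. In this sharp form it is due to Weissler \cite{W} for $p=2$, to Del Pino and Dolbeault \cite{DD} for $p<n$, and to Gentil \cite{G} in general.

Now let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n$. We say that $L(\cA,\cB)$ holds if
\begin{equation}\tag{$L(\cA,\cB)$}
Ent(|u|^p):=\int_M|u|^p\log|u|^p\,dv_g\le\frac np\log\Big(\cA\int_M|\nabla_gu|^p\,dv_g+\cB\Big)
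\end{equation}
for all $u\in H^{1,p}(M)$ with $\|u\|_{L^p(M)}=1$. The {\bf first best constant} $\cA_0(p,g)$ is the infimum of those $\cA$ for which some $\cB$ exists. The {\bf sharp $L^p$-entropy inequality} is said to be valid when this infimum is attained. In that case the least admissible $\cB$ is the {\bf second best constant} $\cB_0(p,g)$, and a function giving equality with both best constants is called {\bf extremal}.

Brouttelande \cite{Br} proved that $\cA_0(2,g)=\cA_0(2)$ and that the sharp inequality is valid for $p=2<n$. Ceccon and Montenegro \cite{CM} extended both facts to $1<p\le2$, $p<n$. They asked whether $\cA_0(p,g)$ is finite and Euclidean for the other exponents, whether the sharp inequality is valid for $p=1$ and for $p=n=2$, and whether it fails for $p>2$ when the scalar curvature is positive somewhere. The case $p=1$ was treated by Ceccon and Cioletti \cite{CC}. Alves and Ceccon \cite{AC} showed that $\cA_0(p)\le\cA_0(p,g)<\infty$ for all $p>1$. For Sobolev inequalities, the obstruction coming from positive scalar curvature was found by Druet \cite{D1}; see \cite{DH} for further positive and negative results of that theory under curvature assumptions.

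Two other lines of work are close to ours. The first is the expansion of the isoperimetric profile at small volumes up to the scalar curvature term, due to Druet \cite{D2}, Nardulli \cite{N}, and Nardulli and Osorio Acevedo \cite{NO}. Morpurgo, Nardulli and Qin \cite{MNQ} recently turned estimates of this kind into sharp Sobolev inequalities by symmetrization. The second is the work of Cheng \cite{Ch}, who expanded the $L^2$ logarithmic Sobolev functional up to the quadratic curvature terms on Gaussians corrected by the Ricci tensor. On a general manifold this bounds the infimum of the functional from above, whereas proving an inequality requires a bound from below.

To state our result, let $\tau$ be the positive root of $(p-1)\tau(\tau+n-q)=2n$, and put
\begin{equation}\label{par}
\lambda=(p-1)\tau-1,\qquad b=\frac{n+2\tau}{q},\qquad d=\frac{2-\tau}{q}.
\end{equation}
The left side of the quadratic equation equals $n-1$ at $q-1$. Hence $\tau>q-1$ and $\lambda>0$. With $(s)_i=s(s+1)\cdots(s+i-1)$, define
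\begin{equation}\label{theta}
\theta=\theta(n,p)=\sum_{i=0}^\infty\frac{\pi_i}{\lambda+ip},\qquad 
\pi_i=\frac{\Gamma(b+d)^2\,\big((-d)_i\big)^2}{\Gamma(b+2d)\,\Gamma(b+i)\,i!}.
\end{equation}
Let $Rm_g$, $Ric_g$ and $R_g$ be the Riemann, Ricci and scalar curvatures, let $E_g=Ric_g-\frac1nR_g\,g$, and let $\Delta_g=\dv_g\nabla_g$. The relevant invariant is
\[
Q_p=\Delta_gR_g+\frac16|Rm_g|^2-\frac49(1-\theta)|E_g|^2 .
\]

\begin{teor}\label{MT}
Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\ge2$ and let $p>1$.
\begin{itemize}
\item[{\bf (a)}] $\cA_0(p,g)=\cA_0(p)$.
\item[{\bf (b)}] If $p\le2$, the sharp $L^p$-entropy inequality is valid.
\item[{\bf (c)}] If $2<p\le4$, it is valid if and only if $R_g\le0$ on $M$.
\item[{\bf (d)}] If $4<p\le6$, it is valid if and only if $R_g\le0$ and $Q_p\le C|R_g|^{\frac{p-4}{p-2}}$ on $M$ for some constant $C$.
\item[{\bf (e)}] If $p>6$, its validity implies $R_g\le0$ and $Q_p\le C|R_g|^{1/2}$ for some $C$. Conversely, it is valid if $R_g\le0$ and one of the following holds:
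\begin{itemize}
\item[{\rm (e1)}] $Q_p<0$ at every zero of $R_g$;
\item[{\rm (e2)}] $|Rm_g|^2\le C|R_g|^{\frac{p-4}{p-2}}$ on $M$ for some $C$.
\end{itemize}
\end{itemize}
\end{teor}

Together with \cite{CC}, this answers all four open problems of \cite{CM}. One could also approach (a), (b) and the sufficiency in (c) by symmetrization, starting from \cite{D2,N,NO}. Those expansions are not precise enough for $p>4$ once $R_g$ has a zero. Parts (ii) and (iii) of the next statement show what can happen in that range.

\begin{coro}\label{C1}
\begin{itemize}
\item[{\bf (i)}] If the sectional curvature is nonpositive, the sharp inequality is valid for all $p>1$. If $n=2$ and $p>2$, it is valid if and only if the Gauss curvature is nonpositive.
\item[{\bf (ii)}] Let $p>4$ and $R_g\equiv0$, and assume that $n\le4$ or $Ric_g\equiv0$. Then it is valid if and only if $g$ is flat.
\item[{\bf (iii)}] Let $S^k$ be the unit sphere and $\Sigma^k$ a closed manifold of constant curvature $-1$. On $S^6\times\Sigma^6$ it is valid for all $p>1$. On $S^3\times\Sigma^3$ it is valid for $p\le4$, false for $4<p\le5$, and valid again for all large $p$.
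\end{itemize}
\end{coro}

The products in (iii) are scalar flat and not flat. By a theorem of Cheng \cite{Ch}, they violate the Euclidean isoperimetric inequality at arbitrarily small volumes. We also obtain extremal functions, and a substitute for the sharp inequality that needs no curvature assumption.

\begin{coro}\label{C2}
\begin{itemize}
\item[{\bf (i)}] Extremal functions exist if $1<p<2$, and also if $2\le p<4$ and $R_g\le0$.
\item[{\bf (ii)}] For every $p>1$ there is $\cB$ such that
$Ent(|u|^p)\le\frac n2\log\big(\cA_0(p)^{2/p}\|\nabla_gu\|_{L^p(M)}^2+\cB\big)$
for all $u\in H^{1,p}(M)$ with $\|u\|_{L^p(M)}=1$.
\end{itemize}
\end{coro}

The proof in \cite{CM} passes to the limit in Nash inequalities. We work instead with an $L^p$ analogue of Perelman's functional, without the curvature potential. For $\e>0$ set
\[
\cW_\e(u)=p^{p-1}\e^p\int_M|\nabla_gu|^p\,dv_g-Ent(|u|^p)-n\log\e-n-\log Z,\qquad \mu(\e)=\inf_{\|u\|_{L^p(M)}=1}\cW_\e(u),
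\]
and
\[
F(x,\e)=\frac{m_2}{2n}R_g(x)\,\e^2+\frac{m_4}{4n(n+2)}\big(Q_p(x)+\vartheta R_g(x)^2\big)\e^4 .
\]
The constant $\vartheta=\vartheta(n,p)$ is given in \eqref{vartheta}; its value plays no role. Everything follows from four assertions. In the last three, $\e$ is small.

\begin{itemize}
\item[{\bf (A)}] Given $\cA>0$, $L(\cA,\cB)$ holds for some $\cB$ if and only if there is $C$ with $\mu(\e)+\frac np\log\frac{\cA}{\cA_0(p)}\ge-C\e^p$ for all small $\e$.
\item[{\bf (B)}] $\mu(\e)\le-\max_MF(\cdot,\e)+C\e^6$.
\item[{\bf (C)}] $\mu(\e)\ge-\max_MF(\cdot,\e)-C\e^6$.
\item[{\bf (D)}] If $R_g\le0$, then for each integer $K\ge3$ there are $c,C>0$ such that
\[
\mu(\e)\ge\inf_{x\in M}\Big(c\,\e^2\sup_{B_g(x,\e)}|R_g|-C\e^4\sup_{B_g(x,\e)}|Rm_g|^2\Big)-C\e^K .
\]
\end{itemize}

Let us deduce Theorem \ref{MT} from them. By (B) and (C), $\mu(\e)\to0$ as $\e\to0$. So (A) shows that every $\cA>\cA_0(p)$ is admissible and no $\cA\in(0,\cA_0(p))$ is. Since admissibility is preserved when $\cA$ increases, (a) follows. Moreover, the sharp inequality is valid exactly when $\mu(\e)\ge-C\e^p$ for small $\e$. For $p\le6$ this is equivalent to
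\begin{equation}\label{crit}
F(x,\e)\le C\e^p\qquad\text{for all }x\in M,\ 0<\e\le1 .
\end{equation}
This gives (b) and (c), and shows that $R_g\le0$ is necessary in (d).

Assume now $R_g\le0$ and $p>4$, and put $\kappa=\frac{p-4}{p-2}$. For each $\delta>0$, Young's inequality gives
\begin{equation}\label{young}
t^\kappa\e^4=(t\e^2)^\kappa(\e^p)^{1-\kappa}\le\delta\,t\e^2+C_\delta\,\e^p\qquad(t\ge0).
\end{equation}
Since $R_g^2\le C|R_g|^\kappa$, the condition in (d) implies \eqref{crit}. Conversely, \eqref{crit} yields $Q_p\le C(|R_g|\e^{-2}+\e^{p-4})$. Take $\e^{p-2}=|R_g(x)|/(1+\max|R_g|)$ where $R_g(x)<0$, and let $\e\to0$ where $R_g(x)=0$. This proves (d).

If $p>6$, validity and (B) imply $F\le C\e^6$, and the same argument with the exponent $6$ gives the necessary conditions in (e). Under (e1), compactness gives $F\le-c\e^4$ for small $\e$, so $\mu(\e)\ge0$ by (C). Under (e2), use (D) with $K\ge p$ and \eqref{young} with $t=\sup_{B_g(x,\e)}|R_g|$. Theorem \ref{MT} follows.

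\medskip
\n{\bf On the proof of (A).} This is the classical optimization over the scale. It is carried out in Section 2.

\smallskip
\n{\bf On the proof of (B).} In Section 3 we correct the Euclidean extremal by a solution of the linearized equation. For $p=2$ one has $\theta=1$ and $\vartheta=0$, and we recover Cheng's correction and his formula \cite{Ch}, with $t=\e^2/2$. For $p\neq2$ the correction solves an inhomogeneous Kummer equation and may be singular at the origin.

\smallskip
\n{\bf On the proof of (C).} This is the main step and occupies Section 4. We localize a minimizer and transport it onto the corrected extremal. The transport proof of sharp inequalities comes from Cordero-Erausquin \cite{CE} and Cordero-Erausquin, Nazaret and Villani \cite{CNV}. The use of its remainder through a Poincar\'e inequality comes from stability theory \cite{BK,FMP,FIL}. Here that remainder grows only logarithmically in the derivative of the inverse map, which is too weak. We repair this by perturbing the test field and integrating by parts on the target side as well. This device was suggested by the way \cite{FIL} passes from the deficit in Talagrand's inequality to the logarithmic Sobolev deficit.

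\smallskip
\n{\bf On the proof of (D).} In Section 5 we run the same argument without the correction and measure the errors by the local size of the curvature. The corollaries are proved in Section 6.

\medskip
Theorem \ref{MT} is not a full classification for $p>6$. In every undecided case $R_g\le0$, and the maximum of $Q_p$ over the zeros of $R_g$ is exactly $0$. We leave two questions.

\medskip
\n{\bf Open problem 1.} Which higher order invariants decide this borderline case?

\medskip
\n{\bf Open problem 2.} For $p\ge4$, do extremal functions exist whenever the sharp inequality is valid?

\section{Proof of the assertion (A)}

\begin{propo}\label{PA}
The infimum $\mu(\e)$ is finite and is attained by a nonnegative function. The function $\mu$ is continuous, and $\mu(\e)+n\log\e$ is bounded on $[\e_0,\infty)$ for every $\e_0>0$. For $\cA,\cB>0$, the inequality $L(\cA,\cB)$ is equivalent to
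\begin{equation}\label{dict}
\mu(\e)+\frac np\log\frac{\cA}{\cA_0(p)}+p^{p-1}\frac{\cB}{\cA}\,\e^p\ge0\qquad\text{for all }\e>0 .
\end{equation}
\end{propo}

\begin{proof}
Fix $s>p$ such that $H^{1,p}(M)$ embeds compactly in $L^s(M)$. If $\|u\|_{L^p(M)}=1$, Jensen's inequality gives
\begin{equation}\label{rough}
Ent(|u|^p)\le\frac p{s-p}\log\int_M|u|^s\,dv_g\le C+C\log\Big(1+\int_M|\nabla_gu|^p\,dv_g\Big).
\end{equation}
So $\cW_\e$ is coercive. The entropy is continuous on $L^s(M)$, and the direct method gives a minimizer, which we replace by its absolute value.

As an infimum of nondecreasing affine functions of $\e^p$, the quantity $\mu(\e)+n\log\e$ is nondecreasing and concave in $\e^p$, hence continuous. A constant test function bounds it from above. Finally, for $D>0$,
\begin{equation}\label{leg}
\min_{\e>0}\big(p^{p-1}\e^pD-n\log\e-n-\log Z\big)=\frac np\log\big(\cA_0(p)D\big),
\end{equation}
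and the minimum is reached at $\e^p=n/(p^pD)$. Taking $D=\int_M|\nabla_gu|^p\,dv_g+\cB/\cA$ gives \eqref{dict}.
\end{proof}

Since $\mu(\e)\ge-C\e^p$ on $[\e_0,\infty)$, only small $\e$ can prevent \eqref{dict} from holding for large $\cB$. This proves (A).

\section{Proof of the assertion (B)}

We prove the following pointwise form of (B).

\begin{propo}\label{PB}
For small $\e$ and all $x_0\in M$, we have $\mu(\e)\le-F(x_0,\e)+C\e^6$.
\end{propo}

We first fix notation for the rest of the paper. Put $g_\e=\e^{-2}g$. After replacing $u$ by $\e^{n/p}u$, the functional $\cW_\e$ becomes
\begin{equation}\label{resc}
\cW(u)=p^{p-1}\int_M|\nabla u|_{g_\e}^p\,dv_{g_\e}-\int_M|u|^p\log|u|^p\,dv_{g_\e}-n-\log Z,\qquad\int_M|u|^p\,dv_{g_\e}=1 .
\end{equation}
Set
\[
\Lambda=(\log\e)^2,\qquad\Omega=\{y\in\R^n:|y|<\Lambda\},\qquad\ell=\ell(y)=\min\{|y|,1\},\qquad a=\min\{1,1+\tau-q\}.
\]
Then $0<a\le1$. If $q\ge2$, then $\tau\ge q$ and so $a=1$.

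The constants $c,C>0$ do not depend on $\e$ or $x_0$. The letter $P$ stands for any function $C(1+|y|)^C$, and $O(\e^\infty)$ means $O(\e^K)$ for every $K$. We use two facts repeatedly. For each $\delta>0$, $\e^\delta P\to0$ uniformly on $\Omega$. The integral of $Pe^{-r^q/q}$ over $\{r\ge\Lambda-1\}$, or over $\partial\Omega$, is $O(\e^\infty)$.

In normal coordinates for $g_\e$ at $x_0$, write $g_\e=I+h$ and $dv_{g_\e}=e^j\,dy$ on $\overline\Omega$. Then $|h|\le C\e^2r^2$, and $h(y)y=0$ by the Gauss lemma. Also,
\begin{equation}\label{jexp}
j=\sum_{k=2}^5\e^kj_k+O(\e^6P),\qquad j_2=-\frac16Ric_g(y,y),
\end{equation}
where $j_k$ is a homogeneous polynomial of degree $k$. The expansion may be differentiated twice, and curvatures are evaluated at $x_0$. Gray's expansion of the volume of geodesic balls \cite{Gy} gives the mean over spheres of the quartic term of $e^j$. After radial integration it reads
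\begin{equation}\label{gray}
\av{j_4+\tfrac12j_2^2}=\frac{m_4}{360\,n(n+2)}\big(-3|Rm_g|^2+8|Ric_g|^2+5R_g^2-18\Delta_gR_g\big).
\end{equation}
Finally, let $\Cov$ be the covariance with respect to $\gamma$, and set
\[
\xi=\xi(y)=r^{q-2}y,\qquad\mathsf A=(D\xi)^{-1}=r^{2-q}\Big(I+(p-2)\frac{y\otimes y}{r^2}\Big).
\]
The function $\frac1p|\cdot|^p$ has gradient $y$ and Hessian $\mathsf A$ at the point $\xi$.

The first lemma constructs the correction.

\begin{lema}\label{corr}
There is an even continuous function $\phi$ on $\R^n$, smooth away from $0$, such that $V=\mathsf A\nabla\phi$ satisfies
\begin{equation}\label{eqphi}
\dv V-\xi\cdot V+\phi+2j_2=0\qquad\text{on }\R^n\setminus\{0\}.
\end{equation}
Moreover $|\phi(0)|\le C$ and, for $0\le i\le2$,
\begin{equation}\label{bphi}
|D^i(\phi-\phi(0))|\le P\ell^{a+q-1-i},\qquad|D^iV|+|D^i(\dv V+\phi(0))|\le P\ell^{a-i}.
\end{equation}
For some constant $\theta_0=\theta_0(n,p)$,
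\begin{equation}\label{cov}
\Cov(j_2,\phi)=\frac{\theta\,m_4}{9n(n+2)}|E_g|^2+\frac{\theta_0}{18n^2}R_g^2 .
\end{equation}
The weights in \eqref{theta} satisfy $\sum_i\pi_i=1$.
\end{lema}

\begin{proof}
Let $\mathcal L\phi=\xi\cdot\mathsf A\nabla\phi-\dv(\mathsf A\nabla\phi)-\phi$. If $Y=Y(y/r)$ is a spherical harmonic of degree $k$, then
\[
\mathcal L(r^\alpha Y)=-\big[(p-1)\alpha(\alpha+n-q)-k(k+n-2)\big]r^{\alpha-q}Y+\big[(p-1)\alpha-1\big]r^\alpha Y .
\]
We need $k=2$ and $k=0$. For $k=0$, replace $\tau$ by $0$ in \eqref{par}. In both cases, with $z=r^q/q$,
\[
\mathcal L\big(r^\tau f(z)Y\big)=r^\tau(\mathcal Kf)(z)\,Y,\qquad\mathcal Kf=-p\big(zf''+(b-z)f'\big)+\lambda f .
\]

We solve $\mathcal Kf=z^d$ on $(0,\infty)$. The indicial roots at $0$ are $0$ and $1-b$, and $d+1>1-b$. So the Frobenius method gives a solution $f_0=z^{d+1}(f_1+f_2\log z)$ with $f_1,f_2$ entire.

The equation $\mathcal Kf=0$ is Kummer's equation with parameters $\lambda/p$ and $b$, and $\lambda/p$ is not a nonpositive integer. We recall the properties of its standard solutions $\mathsf M,\mathsf U$ \cite[Chapter 13]{NIST}. The function $\mathsf M$ is entire, and the Wronskian is a nonzero multiple of $z^{-b}e^z$. The functions $e^{-z}\mathsf M$, $e^{-z}\mathsf M'$, $\mathsf U$, $\mathsf U'$ grow at most polynomially at $+\infty$. By variation of parameters, a constant multiple $f_\infty$ of
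\[
\mathsf U(z)\int_1^z\mathsf M(s)s^{b+d-1}e^{-s}\,ds+\mathsf M(z)\int_z^\infty\mathsf U(s)s^{b+d-1}e^{-s}\,ds
\]
also solves $\mathcal Kf=z^d$, and $f_\infty,f_\infty'$ grow at most polynomially. Write $f_0-f_\infty=c_1\mathsf M+c_2\mathsf U$ and put
\[
f=f_0-c_1\mathsf M=f_\infty+c_2\mathsf U .
\]
By the equation, all derivatives of $f$ grow at most polynomially at infinity.

The function $\varphi_k=q^dr^\tau f(z)$ satisfies $\mathcal L(\varphi_kY)=r^2Y$. It is a combination of $r^\tau$, $r^{q+2}$ and $r^{q+2}\log r$ whose coefficients are entire functions of $r^q$. Define
\[
\phi=-\frac13\Big(\varphi_2(r)\,E_g\big(\tfrac yr,\tfrac yr\big)+\frac{R_g}n\,\varphi_0(r)\Big).
\]
Then $\mathcal L\phi=2j_2$, which is \eqref{eqphi}. From now on $\tau,\lambda,b,d$ have their original meaning. Since $a+q-1=\min\{\tau,q\}$, the first bound in \eqref{bphi} holds for every $i$. The bound on $V$ follows from it, and the bound on $\dv V$ then follows from \eqref{eqphi} and $\xi\cdot V=(p-1)\,y\cdot\nabla\phi$.

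On the unit sphere, $E_g(\omega,\omega)$ has mean $0$ and its square has mean $2|E_g|^2/(n(n+2))$. So \eqref{cov} holds with $\theta_0=\Cov(r^2,\varphi_0)$, provided that $\av{r^2\varphi_2}=\theta m_4$. To check this, let $(\cdot,\cdot)$ be the inner product of $L^2(z^{b-1}e^{-z}dz)$. This space contains $z^d$ and $f$, because $b+2d=(n+4)/q>0$. We have
\[
\av{r^2\varphi_2}/m_4=(f,z^d)/(z^d,z^d),\qquad(z^d,z^d)=\Gamma(b+2d).
\]
The Laguerre polynomials $L_i=L_i^{(b-1)}$ form an orthogonal basis, and
\[
\mathcal KL_i=(\lambda+ip)L_i,\qquad(L_i,L_i)=\frac{\Gamma(b+i)}{i!},\qquad(z^d,L_i)=\frac{\Gamma(b+d)(-d)_i}{i!}.
\]
Since $z^bf$ and $z^bf'$ tend to $0$ at the origin, integration by parts gives $(\lambda+ip)(f,L_i)=(z^d,L_i)$. Parseval's identity now yields $\sum\pi_i=1$ and $\av{r^2\varphi_2}=\theta m_4$.
\end{proof}

By \eqref{bphi}, $\phi$ and $V$ are locally H\"older continuous and belong to $W^{1,1}_{loc}$. So the origin contributes nothing when we integrate by parts. Define a probability measure on $\Omega$ by
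\begin{equation}\label{nu}
d\nu=e^w\,d\gamma,\qquad w=j-\e^2\phi+c_\e,
\end{equation}
where $c_\e$ is the normalizing constant. Both (B) and (C) will reduce to the next computation.

\begin{lema}\label{value}
We have $|w|\le\e^2P$, $|\nabla w|\le\e^2P\ell^{a-1}$, $\int y\,d\nu=O(\e^3)$, and
\[
\mathcal I:=\int(y\cdot\nabla j+j-w)\,d\nu+\frac{\e^4}2\av{V\cdot\nabla\phi}=-F(x_0,\e)+O(\e^6).
\]
\end{lema}

\begin{proof}
Put $w_2=j_2-\phi-\av{j_2-\phi}$, an even function. Since $\av{j_3}=0$, we have $c_\e=-\e^2\av{j_2-\phi}+O(\e^4)$. Hence both $w$ and $e^w-1$ are of the form $\e^2w_2+\e^3j_3+O(\e^4P)$. Together with \eqref{bphi}, this gives the first three claims.

In the next two expansions, the terms of order $\e^3$ and $\e^5$ are integrals of odd functions and vanish:
\begin{align*}
\int(y\cdot\nabla j+j)\,d\nu&=3\e^2\av{j_2}+\e^4\big(5\av{j_4}+3\av{j_2w_2}\big)+O(\e^6),\\
\int w\,d\nu&=\int_\Omega(we^w-e^w+1)\,d\gamma+O(\e^\infty)=\frac{\e^4}2\av{w_2^2}+O(\e^6).
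\end{align*}
Testing \eqref{eqphi} against $(\phi-\av\phi)\,d\gamma$ gives $\av{V\cdot\nabla\phi}=\Cov(\phi,\phi)+2\Cov(j_2,\phi)$. Therefore
\[
\mathcal I=3\e^2\av{j_2}+\e^4\Big(5\av{j_4+\tfrac12j_2^2}-\tfrac52\av{j_2}^2-\Cov(j_2,\phi)\Big)+O(\e^6).
\]
Now insert $\av{j_2}=-m_2R_g/(6n)$, \eqref{gray}, \eqref{cov} and $|Ric_g|^2=|E_g|^2+R_g^2/n$. The result is $-F(x_0,\e)+O(\e^6)$ with
\begin{equation}\label{vartheta}
18\,\vartheta=\frac{n+2}{n\,m_4}\big(5m_2^2+4\theta_0\big)-5-\frac8n .
\end{equation}
\end{proof}

\begin{proof}[Proof of Proposition \ref{PB}]
Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
\[
\phi_\e=\phi(0)+\chi(r/\e^2)\big(\phi-\phi(0)\big).
\]
Then $|\nabla\phi_\e|\le P\ell^{a-1}|\xi|$, and $\nabla\phi_\e=0$ for $r<\e^2$. Thus $\e^2|\nabla\phi_\e|\le\e^{2a}P|\xi|\le|\xi|/2$ on $\Omega$.

By the Gauss lemma, the $g_\e$-norm of a covector $\xi+z$ satisfies $|\xi+z|_{g_\e}^2=|\xi+z|^2+O(\e^2r^2|z|^2)$. Taylor's formula then gives
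\begin{equation}\label{tay}
\frac1p|\xi+\e^2\nabla\phi_\e|_{g_\e}^p=\frac{r^q}p+\e^2y\cdot\nabla\phi_\e+\frac{\e^4}2\mathsf A\nabla\phi_\e\cdot\nabla\phi_\e+O(\e^6P\ell^{q-3}).
\end{equation}
The function $\ell^{q-3}$ is locally integrable, since $q>1$ and $n\ge2$.

Let $u$ be given by $u^p=Z^{-1}\exp(-r^q/q-\e^2\phi_\e+c_\e)$, cut off in the shell $\Lambda-1<r<\Lambda$. The cutoff changes the integrals in \eqref{resc} by $O(\e^\infty)$. Away from the shell, $p^{p-1}|\nabla u|_{g_\e}^p$ equals $u^p$ times the left side of \eqref{tay}.

After inserting \eqref{tay}, we may replace $\phi_\e$ by $\phi$ in all integrals at a cost $O(\e^6)$. Indeed, the integrands change only for $r<2\e^2$, and there by at most $C(\e^2+\e^4/r)$. This replacement turns $u^p\,dv_{g_\e}$ into $d\nu$. In particular $\int u^p\,dv_{g_\e}=1+O(\e^6)$, and normalizing $u$ we get
\[
\mu(\e)\le\int\Big(r^q-n+\e^2y\cdot\nabla\phi+\e^2\phi-c_\e+\frac{\e^4}2V\cdot\nabla\phi\Big)d\nu+O(\e^6).
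\]
Integration by parts gives $\int(r^q-n)\,d\nu=\int y\cdot\nabla w\,d\nu+O(\e^\infty)$. Since $\e^2\phi-c_\e=j-w$, the right side equals $\mathcal I+O(\e^6)$. Lemma \ref{value} concludes the proof.
\end{proof}

\section{Proof of the assertion (C)}

The goal of this section is the matching lower bound.

\begin{teor}\label{TC}
For each small $\e$ there is $x_0\in M$ such that $\mu(\e)\ge-F(x_0,\e)-C\e^6$.
\end{teor}

The proof uses four lemmas. The first selects $x_0$ and reduces the problem to the ball $\Omega$. It is a quantitative form of the concentration-compactness argument of Lions \cite{Li}.

\begin{lema}\label{loc}
For each small $\e$ there are $x_0\in M$ and a smooth positive function $\rho$ on $\overline\Omega$ such that, in the normal coordinates of $g_\e$ at $x_0$,
\[
\int_\Omega\rho e^j\,dx=1,\qquad\int_\Omega x\,\rho e^j\,dx=O(\e^\infty),\qquad\max_{\partial\Omega}\rho=O(\e^\infty),
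\]
and
\begin{equation}\label{locW}
\int_\Omega\Big(\frac1p|\nabla\log\rho|_{g_\e}^p-\log\rho\Big)\rho e^j\,dx-n-\log Z\le\mu(\e)+O(\e^\infty).
\end{equation}
\end{lema}

\begin{proof}
Distances, norms and integrals refer to $g_\e$. Unit balls are uniformly bi-Lipschitz to the Euclidean one. So, arguing as in \eqref{rough}, for each $\delta>0$ and each $f$ supported in a unit ball,
\[
\int|f|^p\log|f|^p\le\delta\int|\nabla f|^p+C_\delta\,m+m\log m,\qquad m=\int|f|^p .
\]
Choose uniformly Lipschitz functions $\chi_i\ge0$, supported in unit balls of bounded overlap, with $\sum\chi_i^p=1$. Then $\sum\chi_i^p\log\chi_i^p\ge-C$. Given any $f\in H^{1,p}(M)$, apply the last inequality to each $\chi_if$ and sum. If $\delta$ is small, we obtain
\begin{equation}\label{nonvan}
\int|f|^p\log|f|^p\le\frac12\int|\nabla f|^p+\Big(C+\log\sup_{x\in M}\int_{B(x,1)}|f|^p\Big)\int|f|^p .
\end{equation}
Let $u\ge0$ minimize \eqref{resc}. We have $\mu(\e)\le C$ by (B), and $p^{p-1}>1$. Hence \eqref{nonvan} shows that $\int|\nabla u|^p\le C$ and that $\int_{B(x_1,1)}u^p\ge c$ for some $x_1\in M$.

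Define
\[
\cF(f)=p^{p-1}\int|\nabla f|^p-\int|f|^p\log|f|^p-\big(n+\log Z+\mu(\e)\big)\int|f|^p .
\]
Then $\cF(u)=0$. If $0<m=\int|f|^p\le1$, then
\begin{equation}\label{Fm}
\cF(f)=m\big(\cW(m^{-1/p}f)-\mu(\e)\big)+m\log(1/m),
\end{equation}
and both terms on the right are nonnegative.

For integers $k\ge1$ put $t_k=\int_{M\setminus B(x_1,k)}(|\nabla u|^p+u^p)$. Take uniformly Lipschitz $\zeta_k,\eta_k\ge0$ with $\zeta_k^p+\eta_k^p=1$, such that $\zeta_k=1$ on $B(x_1,k)$ and $\zeta_k=0$ outside $B(x_1,k+1)$. The integrands of $\cF(\zeta_ku)+\cF(\eta_ku)$ and of $\cF(u)$ differ only in the annulus, and there by at most $C(|\nabla u|^p+u^p)$. So
\begin{equation}\label{split}
\cF(\zeta_ku)+\cF(\eta_ku)\le C(t_k-t_{k+1}).
\end{equation}
The mass $m$ of $\eta_ku$ is at most $1-c$. Thus \eqref{Fm} gives $m\le C\cF(\eta_ku)$, while \eqref{nonvan} gives $\int|\nabla(\eta_ku)|^p\le2\cF(\eta_ku)+Cm$. It follows that $t_{k+1}\le C(t_k-t_{k+1})$, and therefore $t_k\le Ce^{-ck}$.

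Take $k=\lfloor\Lambda/5\rfloor$. By \eqref{Fm} and \eqref{split}, the normalization of $\zeta_ku$ has $\cW\le\mu(\e)+O(\e^\infty)$. By density, the same is true of some smooth normalized $\tilde u\ge0$ supported in $B(x_1,\Lambda/4)$.

Let $x_0$ minimize $x\mapsto\int{\rm dist}(x,\cdot)^2\,\tilde u^p$. Comparison with $x_1$ shows that $x_0$ lies within distance $\Lambda/4$ of the support of $\tilde u$. So this support lies in the closed ball of radius $3\Lambda/4$ about $x_0$, well inside the injectivity radius. In normal coordinates at $x_0$, the first order condition reads $\int_\Omega x\,\tilde u^pe^j\,dx=0$. It remains to take for $\rho$ the normalization of $(\tilde u+\delta)^p$ on $\overline\Omega$, with $\delta>0$ sufficiently small.
\end{proof}

The transport remainder will be measured by the convex functions
\[
H(s)=\frac{s^2}{1+s},\qquad H_\e(s)=\e^2H(s/\e),\qquad s\ge0 .
\]
They satisfy $\frac12\min\{s^2,\e s\}\le H_\e(s)\le\min\{s^2,\e s\}$.

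In the next two lemmas, $d\nu=e^w\,d\gamma$ is \emph{any} probability measure on $\Omega$ such that $w\in W^{1,1}(\Omega)$ is H\"older continuous on $\overline\Omega$ and $|w|\le1$. The constants do not depend on $w$.

\begin{lema}\label{HP}
For every $v\in C^1(\overline\Omega;\R^n)$,
\[
\int\ell^aH_\e(|v|/\ell)\,d\nu\le C\int H_\e(|Dv|)\,d\nu+C\Big|\int v\,d\nu\Big|^2 .
\]
\end{lema}

\begin{proof}
Replacing $v$ by $v/\e$, we may work with $H$ in place of $H_\e$. We have $sH'(s)\le2H(s)$, and $H(ts)\le t^2H(s)$ for $t\ge1$. So it suffices to treat one component $f$ of $v$. Distinguishing the cases $t\le\delta s/2$ and $t>\delta s/2$, we also find
\begin{equation}\label{abs}
H'(s)\,t\le\delta H(s)+4\delta^{-1}H(t)\qquad(s,t\ge0,\ 0<\delta\le1).
\end{equation}

We use the following theorem of Kannan, Lov\'asz and Simonovits and of Bobkov \cite{Bo}. For every log-concave probability measure $\sigma$ on $\R^n$ and every Lipschitz function $\Phi$,
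\[
\min_{t\in\R}\int|\Phi-t|\,d\sigma\le C\Big(\int|y|^2\,d\sigma\Big)^{1/2}\int|\nabla\Phi|\,d\sigma .
\]
It applies to the normalized restriction of $\gamma$ to $\Omega$, whose second moment is bounded. Since $|w|\le1$, the same inequality holds for $\nu$ with a uniform constant.

Following Bobkov and Houdr\'e \cite{BH}, apply it to $\Phi={\rm sign}(f-t_0)H(|f-t_0|)$, where $t_0$ is a $\nu$-median of $f$. As $0$ is a median of $\Phi$, the left side is $\int H(|f-t_0|)\,d\nu$. By \eqref{abs}, this is at most $C\int H(|\nabla f|)\,d\nu$. With $\bar f=\int f\,d\nu$, Jensen's inequality gives the same bound for $H(|\bar f-t_0|)$. Hence
\begin{equation}\label{orl}
\int H(|f|)\,d\nu\le C\int H(|\nabla f|)\,d\nu+C\bar f^{\,2}.
\end{equation}
This controls the region $r\ge1/2$.

Let $\zeta$ be a cutoff supported in the unit ball and equal to $1$ for $r\le1/2$, and put $s=|\zeta f|/r$. The field $r^aH(s)\,y$ is bounded and compactly supported, so the divergence theorem gives
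\[
(n+a)\int r^aH(s)\,dy=\int r^aH'(s)\big(s-\partial_r|\zeta f|\big)dy\le2\int r^aH(s)\,dy+\int r^aH'(s)|\nabla(\zeta f)|\,dy .
\]
Since $n+a>2$, \eqref{abs} yields
\[
\int r^aH(s)\,dy\le C\int_{r<1}\big(H(|\nabla f|)+H(|f|)\big)dy .
\]
On the unit ball $\nu$ is comparable to Lebesgue measure, and \eqref{orl} finishes the proof.
\end{proof}

From now on $x_0$ is the point given by Lemma \ref{loc}. Let $U$ be a continuous vector field on $\overline\Omega$, of class $W^{1,1}$, with $|U|\le1$. For $x,y\in\overline\Omega$ we write
\[
v=x-y,\qquad s=|v|/\ell,\qquad X=y+U(x)-\e v .
\]
Unless another argument is shown, $\ell$, $\xi$ and $P$ are evaluated at $y$. Let $|X|_x$ be the norm of the vector $X$ in the metric $g_\e(x)$, and define
\begin{equation}\label{G}
G(x,y)=\dv U(x)+X\cdot\nabla j(x)+j(x)+\frac{|y|^q-|X|_x^q}q-\e\,v\cdot\big(\xi-\nabla w(y)\big).
\end{equation}

\begin{lema}\label{transp}
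There are a constant $c_0>0$, independent of $\e$, $w$ and $U$, and a $C^1$ map $S:\overline\Omega\to\overline\Omega$ such that, with $x=S(y)$,
\[
\mu(\e)\ge\int\big[G(x,y)+c_0\,\ell^aH_\e(s)-w(y)\big]\,d\nu(y)-C\Big|\int y\,d\nu\Big|^2-O(\e^\infty).
\]
\end{lema}

\begin{proof}
The probability measures $\rho e^j\,dx$ and $\nu$ have positive H\"older continuous densities on the closed ball $\overline\Omega$. For such data, Brenier's theorem \cite{Be} and Caffarelli's boundary regularity theorem \cite{Ca} (see also \cite{CLW}) give a convex function in $C^2(\overline\Omega)$ whose gradient $T$ is a $C^1$ diffeomorphism of $\overline\Omega$ sending the first measure to the second.

Let $S=T^{-1}$ and $y=T(x)$. The Jacobian equation is
\begin{equation}\label{MA}
-\log\rho(x)-\log Z=j(x)+\frac{|y|^q}q-w(y)-\log\det DT(x).
\end{equation}
As a function of $x$, the field $X$ equals $T+U+\e(T-x)$. Young's inequality gives
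\[
\frac1p|\nabla\log\rho|_{g_\e}^p\ge-X\cdot\nabla\log\rho-\frac1q|X|_x^q .
\]
Insert this and \eqref{MA} in \eqref{locW}, and integrate by parts. The boundary term is $O(\e^\infty)$. After the change of variables $x=S(y)$, we get
\begin{align*}
\mu(\e)\ge\int\Big[&\tr DT-n-\log\det DT+\e(\tr DT-n)\\
&+\dv U(x)+X\cdot\nabla j(x)+j(x)+\frac{|y|^q-|X|_x^q}q-w(y)\Big]d\nu(y)-O(\e^\infty).
\end{align*}

We now integrate by parts in $y$. On $\partial\Omega$, the field $v(y)=S(y)-y$ satisfies $v\cdot y\le0$, because $|S|\le\Lambda$. Hence
\[
0\ge\int\big[\tr DS-n-v\cdot(\xi-\nabla w)\big]\,d\nu .
\]
Add $\e$ times this inequality to the previous one. Let $\sigma_1,\dots,\sigma_n>0$ be the eigenvalues of the symmetric matrix $DS(y)=DT(x)^{-1}$. We obtain
\[
\mu(\e)\ge\int\Big[G(x,y)-w(y)+\sum_i\Big(\frac1{\sigma_i}-1+\log\sigma_i+\e\frac{(\sigma_i-1)^2}{\sigma_i}\Big)\Big]d\nu-O(\e^\infty).
\]
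The function $\sigma^{-1}-1+\log\sigma$ is nonnegative, and is at least $c(\sigma-1)^2$ for $0<\sigma\le2$. For $\sigma\ge2$ we have $(\sigma-1)^2/\sigma\ge(\sigma-1)/2$. So the sum is at least $cH_\e(|Dv|)$. Finally, $\int v\,d\nu=-\int y\,d\nu+O(\e^\infty)$ by Lemma \ref{loc}, and Lemma \ref{HP} applies.
\end{proof}

For the rest of this section, $\nu$ is the measure \eqref{nu} and $U=\e^2V$. With this choice, the gain $c_0\ell^aH_\e(s)$ pays for moving $x$ to $y$.

\begin{lema}\label{point}
For small $\e$ and all $x,y\in\overline\Omega$ with $y\ne0$,
\[
G(x,y)+c_0\,\ell^aH_\e(s)\ge G(y,y)-\e^6P/\ell .
\]
\end{lema}

\begin{proof}
Let $N(y,z)=\frac1q|y+z|^q-\frac1q|y|^q-\xi\cdot z$. It satisfies the standard bounds
\begin{equation}\label{N}
|\nabla_zN(y,z)|\le C(|y|+|z|)^{q-2}|z|,\qquad0\le N(y,z)\le C(|y|+|z|)^{q-2}|z|^2 .
\end{equation}
With $\tilde\jmath=j-\e^2j_2$, we split $G=\e^2G_1+G_2-G_3-G_4$, where
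\begin{align*}
G_1&=\dv V(x)-\xi\cdot V(x)+y\cdot\nabla j_2(x)+j_2(x),\\
G_2&=y\cdot\nabla\tilde\jmath(x)+\tilde\jmath(x)+\big(\e^2V(x)-\e v\big)\cdot\nabla j(x)+\e\,v\cdot\nabla w(y),\\
G_3&=\tfrac1q\big(|X|_x^q-|X|^q\big),\qquad G_4=N\big(y,\e^2V(x)-\e v\big).
\end{align*}
Since $h(x)x=0$, we have $|h(x)(X,X)|\le C\e^2|x\wedge X|^2$. Also $x\wedge X=(x-X)\wedge X$. Thus
\begin{equation}\label{G3}
|G_3|\le C\e^2|X|^q\min\{|x|^2,|X-x|^2\}.
\end{equation}

\n{\bf Case 1: $s\ge1/2$.} Here $\ell(x)\le\ell+|v|\le3s\ell$. Therefore
\[
\ell(x)^a+\ell^a+|v|\,\ell^{a-1}\le6\,\ell^as .
\]
By \eqref{bphi}, \eqref{G3} and the bound on $\nabla w$, each of $\e^2(G_1+\phi(0))$, $G_2$ and $G_3$ is at most $\e^2\Lambda^C\ell^as$ in absolute value. The vector $z=\e^2V(x)-\e v$ satisfies $|z|\le\e\Lambda^C\min\{1,\ell^as\}$. So \eqref{N} gives
\[
G_4\le\Lambda^C|z|^{\min\{q,2\}}\le\e^{\min\{q,2\}}\Lambda^C\ell^as .
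\]
The same bounds, with the same $s$, hold for these terms evaluated at $(y,y)$. Hence $|G(x,y)-G(y,y)|\le o(\e)\,\ell^as$ uniformly. Since $H_\e(s)\ge\e s/2$, the claim follows in this case.

\smallskip
\n{\bf Case 2: $s<1/2$.} Along the segment from $y$ to $x$, the weights $\ell(\cdot)$ and $1+|\cdot|$ are comparable to their values at $y$.

Differentiate \eqref{eqphi} and use $(D\xi)V=\nabla\phi$. This gives $\nabla\dv V=(DV)^T\xi-2\nabla j_2$. Since $(D^2j_2)y=\nabla j_2(y)$, we obtain the cancellation on which the proof depends:
\[
\nabla_xG_1(x,y)\big|_{x=y}=0 .
\]
By \eqref{bphi}, $|D_x^2G_1|\le P\ell^{a-2}$ and $|\nabla_xG_2|\le\e^3P\ell^{a-1}$ on the segment. Thus
\[
|G_1(x,y)-G_1(y,y)|\le P\ell^as^2,\qquad|G_2(x,y)-G_2(y,y)|\le\e^3P\ell^as .
\]
Next, $|X-x|\le2|v|+\e^2P$, so \eqref{G3} gives
\[
|G_3(x,y)|+|G_3(y,y)|\le\e^2P\ell^as^2+\e^6P .
\]

For $G_4$, put $z_0=\e^2V(y)$ and $z_1=\e^2V(x)-\e v$. Then $|z_1-z_0|\le(\e^2P\ell^a+\e\ell)s$. On the segment $[z_0,z_1]$ we have $|z|\le\e^2P\ell^a+\e\ell s\le1$. There, whether $q<2$ or $q\ge2$, \eqref{N} gives
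\begin{equation}\label{dN}
|\nabla_zN|\le P\min\{1,|z|/\ell\}\le P\big(\min\{1,\e^2\ell^{a-1}\}+\e s\big).
\end{equation}
Multiplying the two bounds,
\[
|G_4(x,y)-G_4(y,y)|\le P\ell^a\big(\e^2\min\{1,\e^2/\ell\}\,s+\e^3s+\e^2s^2\big).
\]

Altogether,
\[
|G(x,y)-G(y,y)|\le\ell^a\big(\beta s+\e^2Ps^2\big)+\e^6P,\qquad\beta=\e^2P\min\{1,\e\ell^{-1/2}\}.
\]
Now $\e^2P=o(\e)$ uniformly on $\Omega$, and $\e s^2\le2H_\e(s)$ for $s\le1$. So $\e^2Ps^2\le\frac{c_0}2H_\e(s)$ for small $\e$. Likewise $\beta=o(\e)$, and treating $s\le\e$ and $s>\e$ separately gives $\beta s\le\frac{c_0}2H_\e(s)+C\beta^2$. As $\beta^2\le\e^6P/\ell$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
Since $n\ge2$, the function $P/\ell$ is $\gamma$-integrable. Also $\int y\,d\nu=O(\e^3)$. So Lemmas \ref{transp} and \ref{point} give
\[
\mu(\e)\ge\int\big(G(y,y)-w\big)\,d\nu-C\e^6 .
\]
By \eqref{G3},
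\[
G(y,y)=y\cdot\nabla j+j+\e^2\big(\dv V-\xi\cdot V+V\cdot\nabla j\big)-N(y,\e^2V)+O(\e^6P).
\]
Integrating by parts and using $\nabla(j-w)=\e^2\nabla\phi$, we find
\[
\e^2\int\big(\dv V-\xi\cdot V+V\cdot\nabla j\big)d\nu=\e^4\int V\cdot\nabla\phi\,d\nu+O(\e^\infty)=\e^4\av{V\cdot\nabla\phi}+O(\e^6).
\]

For $z=\e^2V(y)$ we claim that
\[
\big|N(y,z)-\tfrac12(D\xi)z\cdot z\big|\le Cr^{q-3}|z|^3 .
\]
If $|z|\le r/2$, this is Taylor's formula. The case $|z|>r/2$ can occur only if $a<1$, hence only if $q<2$. Then both terms on the left are at most $Cr^{q-2}|z|^2\le2Cr^{q-3}|z|^3$. This proves the claim.

As $r^{q-3}$ is locally integrable and $(D\xi)V=\nabla\phi$, we get $\int N(y,\e^2V)\,d\nu=\frac{\e^4}2\av{V\cdot\nabla\phi}+O(\e^6)$. Therefore $\mu(\e)\ge\mathcal I-C\e^6$, and Lemma \ref{value} completes the proof.
\end{proof}

\section{Proof of the assertion (D)}

\begin{propo}
Assume $R_g\le0$, fix an integer $K\ge3$, and let $x_0$ be given by Lemma \ref{loc}. For small $\e$,
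\[
\mu(\e)\ge c\,\e^2\sup_{B_g(x_0,\e)}|R_g|-C\e^4\sup_{B_g(x_0,\e)}|Rm_g|^2-C\e^K,
\]
where $c$ and $C$ may depend on $K$.
\end{propo}

\begin{proof}
Let $\bar h$ be the Taylor polynomial of $h$ at $0$ of degree $K-1$. Fix a norm on the space of such polynomials and put $\eta=\|\bar h\|+\e^K$. Then $\eta\le C\e^2$ and, on $\Omega$,
\begin{equation}\label{eta}
|D^ih|+|D^ij|\le\eta P\quad(0\le i\le2),\qquad j=\tfrac12\tr h+O(\eta^2P).
\end{equation}

We first compare $\eta$ with the curvature. We have $Rm_{g_\e}=\mathcal R(h)+O(\eta^2P)$, where
\[
\mathcal R(h)_{iklm}=\tfrac12\big(\partial_k\partial_lh_{im}+\partial_i\partial_mh_{kl}-\partial_i\partial_lh_{km}-\partial_k\partial_mh_{il}\big).
\]
Suppose that a symmetric matrix $f(y)$ is homogeneous of degree $\alpha\ge2$ and satisfies $f(y)y=0$. Differentiating this identity gives
\[
\mathcal R(f)_{iklm}\,y^ky^m=-\tfrac12\alpha(\alpha+1)f_{il}.
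\]
So $\mathcal R$ is injective on the finite dimensional space spanned by such polynomials $f$ with $\alpha<K$, and this space contains $\bar h$. Hence
\[
\|\bar h\|\le C\sup_{r<1}|\mathcal R(\bar h)|\le C\Big(\sup_{r<1}|Rm_{g_\e}|+\eta^2+\e^K\Big).
\]
Absorbing $\eta^2$ and scaling back, we get
\begin{equation}\label{eta2}
\eta\le C\e^2\sup_{B_g(x_0,\e)}|Rm_g|+C\e^K .
\end{equation}

Next apply Lemma \ref{transp} with $U=0$ and $w$ constant. Then $w=O(\e^\infty)$, $\int y\,d\nu=0$, $X=y-\e v$, and
\[
G(x,y)=X\cdot\nabla j(x)+j(x)-G_3-N(y,-\e v).
\]
For $s\ge1/2$, the bounds in Case 1 of Lemma \ref{point} apply with $V=0$ and $\phi=0$, and give $|G(x,y)-G(y,y)|\le o(\e)\ell^as$. For $s<1/2$, we use \eqref{eta}, \eqref{G3} with $|X-x|\le2|v|$, and the first inequality in \eqref{dN}. They give
\[
|G(x,y)-G(y,y)|\le\ell^a\big(\eta Ps+\e^2Ps^2\big).
\]
Since $\eta P=o(\e)$, the final step in the proof of Lemma \ref{point} works with $\beta=\eta P$. Here $G(y,y)=y\cdot\nabla j+j$, so
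\begin{equation}\label{lin}
\mu(\e)\ge\int_\Omega(y\cdot\nabla j+j)\,d\gamma-C\eta^2\ge\frac12\int_\Omega(r^q-n+1)\tr h\,d\gamma-C\eta^2 .
\end{equation}
We have integrated by parts and absorbed the terms $O(\e^\infty)$ in $\eta^2\ge\e^{2K}$.

The last integral is an average of the scalar curvature. To see this, put $\psi(y)=Z^{-1}\int_r^\infty te^{-t^q/q}\,dt$. This function is positive and of class $C^2$, with
\[
D^2\psi=\big(r^{q-2}y\otimes y-I\big)Z^{-1}e^{-r^q/q}.
\]
We have $R_{g_\e}=\dv\dv h-\Delta\tr h+O(\eta^2P)$, with Euclidean operators. Integrating by parts twice and using $h(y)y=0$, we obtain
\[
\int_\Omega R_{g_\e}\psi\,dy=-\int_\Omega(r^q-n+1)\tr h\,d\gamma+O(\eta^2).
\]
Since $R_{g_\e}\le0$, \eqref{lin} now gives $\mu(\e)\ge c\int_{r<1}|R_{g_\e}|\,dy-C\eta^2$.

On the unit ball, $R_{g_\e}$ differs by $O(\e^K)$ from a polynomial of degree less than $K$. By equivalence of norms on such polynomials,
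\[
\int_{r<1}|R_{g_\e}|\,dy\ge c\,\e^2\sup_{B_g(x_0,\e)}|R_g|-C\e^K .
\]
Together with \eqref{eta2}, this proves the proposition.
\end{proof}

\section{Proof of the corollaries}

We need some information on $\theta$.

\begin{lema}\label{th}
Let $\theta_\infty=\frac{n(n-1)}{(n+2)(n+3)}$. Then $\theta(n,p)\ge\theta_\infty$ for $p\ge2$, and $\theta(n,p)\to\theta_\infty$ as $p\to\infty$. Moreover $\theta(12,p)<17/20$ for $p\ge4$, and $\theta(6,p)>5/8$ for $4\le p\le5$.
\end{lema}

\begin{proof}
Since $\pi_i\ge0$ and $\sum\pi_i=1$, and by Euler's product for the Gamma function,
\begin{equation}\label{two}
\frac{\pi_0}\lambda\le\theta\le\frac{\pi_0}\lambda+\frac{1-\pi_0}{\lambda+p},\qquad\pi_0=\prod_{i\ge0}\Big(1-\frac{(2-\tau)^2}{(n+2+\tau+iq)^2}\Big).
\end{equation}
The equation defining $\tau$ can be written in either of the forms
\begin{equation}\label{forms}
\frac{\tau(\tau+n-1)}{\tau+2n}=\frac1{p-1},\qquad(\lambda+1)\Big(n-1+\frac\lambda{p-1}\Big)=2n .
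\end{equation}
So, as $p$ goes from $2$ to $\infty$, $\tau$ decreases from $2$ to $0$ and $\lambda$ increases from $1$ to $\frac{n+1}{n-1}$. Consequently $\pi_0$ decreases to $\frac{n(n+1)}{(n+2)(n+3)}$. The first two claims follow from \eqref{two}.

Let $n=12$ and $p\ge4$. Then $q\le4/3$, and \eqref{forms} gives $\tau<0.71$ and $\lambda>1.11$. Hence
\[
-\log\pi_0\ge\int_0^\infty\frac{1.29^2\,dt}{(14.71+4t/3)^2}>0.084,
\]
so $\pi_0<0.92$. Thus $\theta\le\frac{0.92}{1.11}+\frac{0.08}{5.11}<0.845<\frac{17}{20}$.

Let $n=6$ and $4\le p\le5$. Then $q\ge5/4$, $\tau>0.56$ and $\lambda<1.26$. By convexity of the summand,
\[
1-\pi_0\le\sum_{i\ge0}\frac{1.44^2}{(8.56+5i/4)^2}\le\int_{-1/2}^\infty\frac{1.44^2\,dt}{(8.56+5t/4)^2}<0.21 .
\]
Thus $\theta\ge\frac{0.79}{1.26}>\frac58$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The argument given for (e2) in the introduction works for every $p>4$. If the sectional curvature is nonpositive, then $R_g\le0$ and every sectional curvature lies in $[R_g/2,0]$. So $|Rm_g|\le C|R_g|$, and the condition in (e2) holds. With (b), (c) and the necessity of $R_g\le0$ for $p>2$, this proves (i). It also proves the sufficiency in (ii).

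A scalar flat surface is flat, so assume $n\ge3$ and $R_g\equiv0$. Then $|Rm_g|^2=|W_g|^2+\frac4{n-2}|E_g|^2$, where $W_g$ is the Weyl tensor. Therefore
\[
Q_p=\frac16|W_g|^2+\frac49\Big(\theta-\frac{2n-7}{2n-4}\Big)|E_g|^2 .
\]
For $p>4$, Theorem \ref{MT} shows that validity forces $Q_p\le0$, and that $Q_p<0$ implies validity. The coefficient of $|E_g|^2$ is positive for $n=3$. It is also positive for $n=4$, since $\theta\ge2/7>1/4$. In these dimensions, or if $E_g=0$, the condition $Q_p\le0$ forces $Rm_g=0$. This proves (ii).

On $S^k\times\Sigma^k$ with $k\ge2$, we have $R_g=0$ and $W_g=0$, while $|E_g|$ is a positive constant. So $Q_p$ has the sign of $\theta-17/20$ when $k=6$, and that of $\theta-5/8$ when $k=3$. In the second case $\theta_\infty=5/12<5/8$. Part (iii) now follows from Lemma \ref{th} and Theorem \ref{MT}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Under the assumptions of (i), assertion (C) gives $\limsup_{\e\to0}(-\mu(\e)\e^{-p})\le0$. By Proposition \ref{PA}, the continuous function $-\mu(\e)\e^{-p}$ is positive for large $\e$ and tends to $0$ at infinity. So it attains its maximum at some $\e_*>0$, and \eqref{dict} gives
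\[
\mu(\e_*)+p^{p-1}\e_*^p\,\cB_0(p,g)/\cA_0(p)=0 .
\]
Let $u$ minimize $\cW_{\e_*}$, and put $D=\int_M|\nabla_gu|^p\,dv_g+\cB_0(p,g)/\cA_0(p)$. By \eqref{leg},
\[
Ent(|u|^p)=p^{p-1}\e_*^pD-n\log\e_*-n-\log Z\ge\frac np\log\big(\cA_0(p)D\big).
\]
So $u$ is extremal.

For (ii), let $D=\int_M|\nabla_gu|^p\,dv_g$. If $D$ exceeds a large constant, take $\e^p=n/(p^pD)$. Then \eqref{leg} and the bound $\mu(\e)\ge-C\e^2$ give $Ent(|u|^p)\le\frac np\log(\cA_0(p)D)+CD^{-2/p}$. Hence
\[
\exp\big(\tfrac2nEnt(|u|^p)\big)\le\big(\cA_0(p)D\big)^{2/p}+C .
\]
For the remaining values of $D$, the entropy is bounded above by \eqref{rough}.
\end{proof}

\end{document}
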